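\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Syz}{Syz}
\newcommand{\sO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PP}{\mathbf P}

\begin{document}
\title{Horrocks Correspondence on a Quadric Surface\\ via Bigraded Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, over any field, of the theorem of Malaspina and Rao that classifies vector bundles without ACM
summands on $\PP^1\times\PP^1$ by a module of finite length and two spaces of socle elements. These data define a single
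bigraded module over a polynomial ring in four variables, and the bundle is its second syzygy. The classification then
follows from the uniqueness of minimal presentations.
\end{abstract}

\section*{Introduction}

Let $k$ be a field. By a theorem of Horrocks \cite{Ho}, a vector bundle $E$ on $\PP^2_k$ without line bundle summands can be
recovered from the finite length module $H^1_*(E)=\bigoplus_d H^1(E(d))$. One kills this module by an extension
$0\to E\to A\to L\to 0$, where $L$ is a sum of line bundles. Then $A$ is a sum of line bundles too, so $A\to L$ is a free
presentation of $H^1_*(E)$ and $E$ is its second syzygy.

On a smooth quadric surface, the bundle $A$ so obtained still satisfies $H^1_*(A)=0$, that is, it is ACM (arithmetically
Cohen--Macaulay). But it may have twisted spinor bundles as summands \cite{Kn}, and $H^1_*(E)$ no longer determines $E$.
Malaspina and Rao \cite{MR1} found the missing invariants. For uniqueness, they attach a diagram of exact sequences to each
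bundle, construct two homomorphisms between bundles with the same invariants, and deduce that a general homomorphism is an
isomorphism. Their later paper \cite{MR2}, which also treats quadrics of higher dimension, needs only one homomorphism. It
is obtained from an $\Ext$ computation, proved surjective by examining the summands of $A$ one at a time, and proved
bijective by exchanging the two bundles. That is the closest earlier argument we know. Our aim is to show that the argument
for the plane applies directly, once the ring and the module are suitably chosen.

Write $\Q=\PP^1\times\PP^1$, with coordinates $s,t$ on the first factor and $u,v$ on the second. The quadric is embedded by
$\sO(1)=\sO(1,1)$, with coordinate ring $S=k[su,sv,tu,tv]$, and its spinor bundles are $\Sigma_1=\sO(1,0)$ and
$\Sigma_2=\sO(0,1)$. If $M$ is a graded $S$-module of finite length, its minimal free presentation sheafifies to a
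surjection $\psi$, and we obtain an exact sequence
\begin{equation}\label{psi}
0\to F_M\to L_1\xrightarrow{\psi}L_0\to 0,
\end{equation}
where the $L_i$ are sums of line bundles $\sO(d,d)$ and $H^1_*(F_M)=M$. Put $M_{\Sigma_i}=H^1_*(F_M\otimes\Sigma_i)$. A
\emph{triple} $(M,W,V)$ consists of such a module and graded vector subspaces $W\subset M_{\Sigma_1}$ and
$V\subset M_{\Sigma_2}$ such that
\begin{equation}\label{socle}
uW=vW=0,\qquad sV=tV=0
\end{equation}
in $H^1_*(F_M(1))$. In the language of \cite{MR1}, the elements of $W$ are $\Sigma_2$-socle elements and those of $V$ are
$\Sigma_1$-socle elements. An isomorphism $M\to M'$ lifts to the sequences (\ref{psi}) and so induces isomorphisms
$M_{\Sigma_i}\to M'_{\Sigma_i}$. It is an \emph{isomorphism of triples} if these take $W$ onto $W'$ and $V$ onto $V'$.

Theorems \ref{uniqueness} and \ref{existence} together give the following.

\begin{maintheorem}[Malaspina--Rao]
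The isomorphism classes of vector bundles on $\Q$ with no nonzero ACM summand correspond bijectively to the isomorphism
classes of triples $(M,W,V)$.
\end{maintheorem}

We work over the Cox ring $R=k[s,t,u,v]$ of $\Q$ (see \cite{Cox}). Both $M_{\Sigma_1}$ and $M_{\Sigma_2}$ lie inside
$M\otimes_SR$, and the bundle corresponding to a triple turns out to be the second syzygy of
$$N=(M\otimes_SR)/(RW+RV).$$
The new step is to introduce $N$ and to recognize Horrocks' extension, called the $\gamma$-sequence in \cite{MR1}, as a free
presentation of it. The description of $W$ and $V$ as kernels of maps on cohomology already appears in \cite{MR1,MR2}, and
the general idea of enlarging a ring so that a given class of modules becomes projective goes back to Auslander \cite{Au}.
Besides basic facts on sheaf cohomology, including Serre duality and the K\"unneth formula, we use only Nakayama's lemma.

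Section 1 proves two known lemmas, one of which is the classification of ACM bundles on $\Q$. Section 2 defines the triple
of a bundle, and Section 3 proves the theorem. In Section 4 we compute some examples.

\section{The syzygy sheaf of a module}

Give $s,t$ bidegree $(1,0)$ and $u,v$ bidegree $(0,1)$. All $R$-modules are bigraded and all homomorphisms preserve
degrees. The \emph{diagonal} is the set of bidegrees $(d,d)$, and the \emph{strip} is the set of bidegrees $(a,b)$ with
$|a-b|\le1$. For a sheaf $E$ on $\Q$ we have the $R$-modules
$$\Gamma(E)=\bigoplus_{a,b\in\mathbb Z}H^0(E(a,b)),\qquad H^1_{**}(E)=\bigoplus_{a,b\in\mathbb Z}H^1(E(a,b)).$$
The diagonal part of $R$ is $S$, and that of $H^1_{**}(E)$ is $H^1_*(E)$.

Call a bundle \emph{split} if it is a finite direct sum of line bundles $\sO(a,b)$. The module $\Gamma(\sO(-a,-b))$ is free
on one generator of bidegree $(a,b)$. Maps of split bundles and maps of finitely generated free $R$-modules are therefore
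the same thing, namely matrices of bihomogeneous forms. We say that a map $g:A\to L$ of split bundles \emph{presents} the
$R$-module $N$ if $\coker\Gamma(g)\cong N$. The first lemma is the usual uniqueness of minimal presentations (compare
\cite[\S20.1]{Ei}).

\begin{lemma}\label{syz}
Let $N$ be a finitely generated $R$-module. There is a sheaf $\Syz(N)$, depending only on the isomorphism class of $N$, with
the following property. If $g:A\to L$ presents $N$, then $\ker g\cong\Syz(N)\oplus B$ for some direct summand $B$ of $A$.
\end{lemma}

\begin{proof}
If an entry of $g$ is a nonzero constant, row and column operations split off an isomorphism of line bundles. If a column is
an $R$-linear combination of the others, column operations split off a map $\sO(a,b)\to0$. Removing these summands does not
change $N$. When neither step is possible, we are left with a minimal presentation $g_0$: it has a minimal set of generators
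and a minimal set of relations. Given two minimal presentations, the identity of $N$ lifts to maps between them in both
directions. These are surjective by Nakayama's lemma, hence are isomorphisms. So we may take $\Syz(N)=\ker g_0$.
\end{proof}

The second lemma is Kn\"orrer's theorem \cite{Kn} for $\Q$. Its proof is a variant of the argument with Koszul complexes and
Serre duality used by Ballico and Malaspina \cite{BM}.

\begin{lemma}\label{acm}
A vector bundle $A$ on $\Q$ is ACM if and only if it is a direct sum of line bundles $\sO(a,b)$ with $(a,b)$ in the strip.
\end{lemma}

\begin{proof}
Such sums are ACM by the K\"unneth formula. Conversely, let $A\ne0$ be ACM. The group $H^0(A(a,b))$ is nonzero for $a=b\gg0$,
and is zero for $a+b\ll0$ because $A$ embeds in a split bundle. Choose $(a,b)$ in the strip, with $a+b$ minimal, such that
$B=A(a,b)$ has a nonzero section $\sigma:\sO\to B$. By symmetry, assume $a\ge b$. We use twists of the Koszul sequences
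$$0\to B(-2,0)\to B(-1,0)^{2}\to B\to0,\qquad 0\to B(0,-2)\to B(0,-1)^{2}\to B\to0.$$

Minimality gives $H^0(B(-1,0))=0$. Also $H^1(B(-2,-1))=0$. Indeed, if $a=b+1$, this group is a component of $H^1_*(A)$. If
$a=b$, it lies in an exact sequence between $H^0(B(0,-1))$, which vanishes by minimality, and $H^1(B(-1,-1))^2=0$. Hence both
connecting maps
$$H^0(B)\to H^1(B(-2,0))\to H^2(B(-2,-2))$$
are injective. They are natural in $B$, so the nonzero image of $\sigma$ lies in the image of
$\sigma_*:H^2(\sO(-2,-2))\to H^2(B(-2,-2))$. The Serre dual of $\sigma_*$ is the map $\Hom(B,\sO)\to k$,
$\tau\mapsto\tau\sigma$, which is therefore nonzero. Thus $\sigma$ splits, $\sO(-a,-b)$ is a summand of $A$, and we conclude
by induction on the rank.
\end{proof}

\section{The multiplication map of a bundle}

For a graded $S$-module $M$, let $M_R=M\otimes_SR$, with $M_d$ placed in bidegree $(d,d)$. The diagonal part of $M_R$ is
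$M\otimes_SS=M$, and it generates $M_R$.

Let $E$ be a vector bundle on $\Q$. The module $M=H^1_*(E)$ has finite length, by Serre vanishing and duality. The
\emph{multiplication map}
$$\mu_E:M_R\to H^1_{**}(E),\qquad m\otimes r\mapsto rm,$$
is the unique $R$-linear map that is the identity on the diagonal. It is natural in $E$.

\begin{lemma}\label{strip}
Let $M$ be a graded $S$-module of finite length. The map $\psi$ in \textup{(\ref{psi})} presents $M_R$, and $\mu_{F_M}$
identifies the part of $M_R$ in the strip with $M\oplus M_{\Sigma_1}\oplus M_{\Sigma_2}$.
\end{lemma}

\begin{proof}
Since $\Gamma(L_i)=H^0_*(L_i)\otimes_SR$, the first claim is the right exactness of the tensor product. The cohomology
sequence of (\ref{psi}) now gives an exact sequence
$$0\to M_R\to H^1_{**}(F_M)\to H^1_{**}(L_1).$$
The injection is the identity on the diagonal, so it is $\mu_{F_M}$. The last module vanishes in the strip by the K\"unneth
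formula.
\end{proof}

From now on we regard $M_{\Sigma_1}=sM+tM$ and $M_{\Sigma_2}=uM+vM$ as the parts of $M_R$ in bidegrees $(d+1,d)$ and
$(d,d+1)$ respectively. They are finite-dimensional. The products in (\ref{socle}) become products in $M_R$, and by
naturality of $\mu$, an isomorphism $\phi:M\to M'$ acts on the $M_{\Sigma_i}$ as $\phi\otimes1$.

\begin{definition}\label{triple}
The \emph{triple of $E$} is given by
$$M=H^1_*(E),\qquad W=M_{\Sigma_1}\cap\ker\mu_E,\qquad V=M_{\Sigma_2}\cap\ker\mu_E.$$
\end{definition}

The module $\ker\mu_E$ is zero on the diagonal. Hence (\ref{socle}) holds, and \emph{the part of $\ker\mu_E$ in the strip is
$W\oplus V$}. Adding an ACM summand to $E$ changes neither $M$ nor $\ker\mu_E$, so it does not change the triple.

\begin{remark}
These are the invariants used by Malaspina and Rao. In \cite[Proposition 2.1]{MR1} the two subspaces are the images of the
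maps $H^1_*(K\otimes\Sigma_i)\to M_{\Sigma_i}$ given by an exact sequence $0\to K\to F_M\oplus P\to E\to0$. Here $P$ is a sum
of line bundles $\sO(d,d)$, and the component $\beta:F_M\to E$ induces the identity on $M$. By exactness, these images are the
kernels of $\beta_*$ on the $M_{\Sigma_i}$. Since $\beta_*\mu_{F_M}=\mu_E$, they are our $W$ and $V$.
\end{remark}

\section{Invariants of a bundle}

To a triple $(M,W,V)$ we attach the finitely generated $R$-module
$$N=M_R/(RW+RV).$$
Isomorphic triples give isomorphic modules.

\begin{theorem}[\textbf{Uniqueness}]\label{uniqueness}
Let $E$ be a vector bundle on $\Q$, and let $N$ be the module attached to its triple. Then $E\cong\Syz(N)\oplus B$ with $B$
ACM. In particular, bundles without ACM summands whose triples are isomorphic are themselves isomorphic.
\end{theorem}

\begin{proof}
Choose generators $m_j\in M_{d_j}$ of $M$, finite in number. Let $L=\bigoplus_j\sO(-d_j,-d_j)$, and let $(e_j)$ be the
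standard basis of $\Gamma(L)$. The class $(m_j)\in\bigoplus_jH^1(E(d_j,d_j))=\Ext^1(L,E)$ defines an extension
$$0\to E\to A\xrightarrow{g}L\to0$$
whose connecting map $\delta:\Gamma(L)\to H^1_{**}(E)$ sends $e_j$ to $m_j$. Thus $\delta$ is the composite
$$\Gamma(L)\xrightarrow{\ p\ }M_R\xrightarrow{\ \mu_E\ }H^1_{**}(E),$$
where $p$ is the surjection $e_j\mapsto m_j\otimes1$.

Since $\delta$ is surjective on the diagonal and $H^1_*(L)=0$, the bundle $A$ is ACM. By Lemma \ref{acm}, $A$ is split and
$\Gamma(A)$ is generated in the strip. The module $\ker\mu_E=p(\ker\delta)=p(\im\Gamma(g))$ is a quotient of $\Gamma(A)$, so
it too is generated in the strip. This means that $\ker\mu_E=RW+RV$. Therefore
$$\coker\Gamma(g)\cong\im\delta=\im\mu_E\cong N.$$
So $g$ presents $N$. Lemma \ref{syz} gives $E\cong\Syz(N)\oplus B$, where $B$ is a summand of $A$ and hence is ACM.
\end{proof}

\begin{theorem}[\textbf{Existence}]\label{existence}
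Every triple $(M,W,V)$ is isomorphic to the triple of a vector bundle on $\Q$ without ACM summands.
\end{theorem}

\begin{proof}
By (\ref{socle}), $RW=k[s,t]W$ and $RV=k[u,v]V$. Hence the part of $RW+RV$ in the strip is exactly $W\oplus V$. In
particular, the diagonal part of $N$ is $M$.

By Lemma \ref{strip}, $\psi:L_1\to L_0$ presents $M_R$. Lift a bihomogeneous basis of $W\oplus V$ to $\Gamma(L_0)$ and append
the lifts to $\psi$ as new columns. The resulting map $g:A\to L_0$ presents $N$. The new columns have bidegrees in the strip,
so $A$ is ACM. As $\psi$ is a surjection of bundles, so is $g$, and $E=\ker g$ is a vector bundle. We have an exact sequence
$$0\to N\to H^1_{**}(E)\to H^1_{**}(A).$$
Its diagonal part identifies $M$ with $H^1_*(E)$. The composite $M_R\to N\hookrightarrow H^1_{**}(E)$ is then the identity on
the diagonal, so it is $\mu_E$. Thus $\ker\mu_E=RW+RV$, whose part in the strip is $W\oplus V$, and the triple of $E$ is
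$(M,W,V)$. Finally, remove ACM summands from $E$ until none is left. This does not change the triple.
\end{proof}

This proves the theorem of the Introduction. The bijection sends a bundle to its triple, and its inverse sends $(M,W,V)$ to
$\Syz(N)$. The zero bundle corresponds to the zero triple.

\section{Examples}

\begin{example}
Take $M=k$, placed in degree $0$. Then $M_R=R/(su,sv,tu,tv)$, so $M_{\Sigma_1}=\langle s,t\rangle$ and
$M_{\Sigma_2}=\langle u,v\rangle$, and all subspaces $W,V$ satisfy (\ref{socle}). We have $N=R/J$, where $J$ is generated by
$su,sv,tu,tv$ together with $W$ and $V$. The bundle is the kernel of the row of minimal generators of $J$. After a change of
coordinates on each factor, and up to exchanging the factors, there are six cases.
$$\begin{array}{c|c|l|c}
W&V&\text{minimal generators of }J&\text{rank}\\ \hline
0&0&su,\ sv,\ tu,\ tv&3\\
\langle s\rangle&0&s,\ tu,\ tv&2\\
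\langle s,t\rangle&0&s,\ t&1\\
\langle s\rangle&\langle u\rangle&s,\ u,\ tv&2\\
\langle s,t\rangle&\langle u\rangle&s,\ t,\ u&2\\
\langle s,t\rangle&\langle u,v\rangle&s,\ t,\ u,\ v&3
\end{array}$$
These are the six types in \cite[Example 4.1]{MR1}. The first is $\Omega^1_{\PP^3}|_{\Q}$ and the third is $\sO(-2,0)$.
\end{example}

\begin{example}
More generally, let $M$ be a vector space of dimension $r$, placed in degree $0$. A triple is then an arbitrary pair of
subspaces $W\subset M\otimes_k\langle s,t\rangle$ and $V\subset M\otimes_k\langle u,v\rangle$. The module $N$ is the quotient
of the free module $M\otimes_kR$ by the relations $W$, $V$ and $M\otimes_kR_{1,1}$. It has
$$c=4r-\dim(uW+vW+sV+tV)$$
minimal relations of bidegree $(1,1)$, where the products are taken in $M\otimes_kR$. So the bundle is given by
$$0\to E\to\sO(-1,0)^{\dim W}\oplus\sO(0,-1)^{\dim V}\oplus\sO(-1,-1)^{c}\to\sO^{r}\to0.$$
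If $r=\dim W=\dim V=2$, then $E$ has rank two exactly when $c=0$. In that case $E(1)$ is the kernel of a surjection
$\Sigma_2^{\oplus2}\oplus\Sigma_1^{\oplus2}\to\sO(1)^{\oplus2}$. These are the bundles that \cite[Example 4.2]{MR1} compares
with restrictions of null correlation bundles.
\end{example}

\end{document}
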